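\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\title{Global and local description of phylogenetic network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For group-based models and for the general Markov model, the variety of a phylogenetic tree is defined by equations whose degree is bounded independently of the tree. We show that a single reticulation destroys this property. On the network formed by one cycle with $n$ leaves, equations of degree at least $n-10$ are needed, even set-theoretically, for the Kimura 2- and 3-parameter models and for every abelian group of order at least four. The general Markov model with at least four states also needs degree at least linear in $n$, and the group $\Z_2^4$ needs exponential degree. In contrast, for every finite abelian group we define all networks of bounded level in bounded degree on a Zariski open set containing the biologically meaningful points. For level-1 networks with cycles of length at least five we give an explicit complete intersection on this set. Its equations have degree at most six for the Kimura 3-parameter model.
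\end{abstract}

\maketitle

\section{Introduction}

Species do not only split: they also hybridize and exchange genes. Their history is then described by a phylogenetic network instead of a tree. A Markov model of substitution on a network $N$ parametrizes a family of joint distributions at the leaves, whose Zariski closure is an algebraic variety $X_N$ \cite{GL}. The polynomials that vanish on $X_N$ are its \emph{phylogenetic invariants}. They serve to decide whether data could have come from $N$, and a basic problem is to know how complicated they have to be.

For trees there are strong finiteness theorems. Sturmfels and Sullivant \cite{SS} conjectured a bound, depending only on a finite abelian group $G$, for the degrees of the generators of the ideals of the corresponding group-based model. Casanellas, Fern\'andez-S\'anchez and Micha{\l}ek \cite{CFM} constructed complete intersections of bounded degree on a biologically meaningful open set. Micha{\l}ek and Ventura then proved that the whole ideal is generated in bounded degree \cite{MV1}, and that degree four suffices for the Kimura 3-parameter model \cite{MV2}. For the general Markov model a uniform bound holds set-theoretically \cite{AR,DK1,DK2,DE}.

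Much less is known for networks. For group-based models, level-1 networks reduce to trees and \emph{sunlets}, which consist of one cycle with a leaf at each vertex \cite{GL,CHM}. For $G=\Z_2$ the behaviour of trees is expected to persist.

\begin{con}[\cite{CHM}]\label{con:CHM}
For $G=\Z_2$, the ideal of every sunlet is generated by quadrics.
\end{con}

An affine chart of these varieties is described by Pfaffians and minors in \cite{CGHMN}. For models of DNA, the known results include dimension formulas \cite{GKM,CFGHS}, rank conditions \cite{CFGHS}, quadratic invariants for a four-state model \cite{FHIJK}, and the generators of degree at most three for the Kimura 3-parameter model on the sunlet with four leaves \cite{CH}. To our knowledge, the following question has remained open for all of them.

\begin{que}\label{que}
Fix a substitution model. Are the varieties of all level-1 networks defined by invariants of bounded degree?
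\end{que}

In this paper we show that the answer is negative for both Kimura models, for every abelian group of order at least four, and for the general Markov model with at least four states (Theorems \ref{th:linear} and \ref{th:GM}). The degree must grow at least linearly with the length of the cycle, and for some groups exponentially (Theorem \ref{th:exp}). The failure is set-theoretic, and it occurs inside the probability simplex. Thus the finiteness theorems for trees do not extend to networks, and Conjecture \ref{con:CHM} has no analogue for these models in any degree.

We then prove that the local approach of \cite{CF,CFM} does extend. For every $G$ and $k$, all level-$k$ networks are defined in bounded degree on an open set that contains all biologically meaningful points. For level-1 networks with cycles of length at least five, we construct exactly $\operatorname{codim}X_N$ invariants that do this (Theorem \ref{th:main}). By the first part, the passage to an open set cannot be avoided.

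The paper is organized as follows. Section 2 fixes notation and gives a criterion for lower bounds. Sections 3 and 4 prove the lower bounds for group-based models and for the general Markov model. Section 5 constructs the complete intersection for sunlets. Section 6 treats joins and networks of higher level, with one proof deferred to the Appendix. Section 7 assembles the results and lists the cases that remain open.

\section{Group-based models on networks}

\subsection{Preliminaries}

A \emph{network} is a rooted acyclic directed graph whose root has two children and whose other vertices are leaves, tree vertices (one parent, two children) or reticulations (two parents, one child). It has \emph{level $k$} if each biconnected component contains at most $k$ reticulations. We suppress the root when counting the edges of a tree or the length of a cycle. Deleting one incoming edge at each reticulation gives a \emph{displayed tree}. The distribution of a network is the mixture of the distributions of its displayed trees, which share their transition matrices.

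Let $G=\Z_{n_1}\times\dots\times\Z_{n_r}$, and put $\g=|G|$ and $D=\max(3,n_1,\dots,n_r)$. A \emph{labelling} $x$ assigns elements of $G$ with sum zero to the leaves. For an edge $e$ of a displayed tree $T$, let $x_T(e)$ be the sum of the labels below $e$ in $T$.

\begin{df}[Variety $X_N$, \cite{GL,GKM}]
Choose a function $\theta_e:G\to\C$ for each edge of $N$. The affine cone $X_N$ is the closure of the set of points with Fourier coordinates
\[
q(x)=\sum_{T}\prod_{e\in T}\theta_e(x_T(e)),
\]
where $T$ runs over the displayed trees.
\end{df}

The group $\Z_2\times\Z_2$ gives the Kimura 3-parameter model. The Kimura 2-parameter model is its submodel in which each $\theta_e$ is constant outside a fixed subgroup $\{0,g\}$. Multiplying each $q(x)$ by a nonzero factor that depends only on the label of one leaf is a \emph{rescaling} at that leaf. Rescalings preserve $X_N$.

In the stochastic model, $\theta_e$ lists the eigenvalues of the transition matrix of $e$, multiplied by an inheritance probability if $e$ enters a reticulation. We call a point \emph{biologically meaningful}, or just \emph{meaningful}, if it comes from inheritance probabilities in $(0,1)$ and transition matrices with positive entries and positive real eigenvalues. This includes all continuous-time Kimura processes with positive rates and times. The eigenvalue indexed by $0$ is then $1$, the others lie in $(0,1)$, and all $q(x)$ are positive.

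For trees we use the following result.

\begin{thm}[{\cite[Section 2 and Theorem 6.1]{CFM}}]\label{th:CFM}
Let $T$ be a binary tree with $e$ edges. The points of $X_T$ with nonzero coordinates form a torus of dimension $(\g-1)e+1$, which is the image of the torus of parameters. Its ideal in the ring of Laurent polynomials is generated by $\operatorname{codim}X_T$ explicit binomials of degree at most $D$.
\end{thm}

\subsection{Sunlets}

Put $n=m+1$. The sunlet $S_n$ has a cycle $v_0,v_1,\dots,v_m$, with leaf $i$ attached to $v_i$ and with reticulation $v_0$. A labelling is determined by the \emph{word} $x=(x_1,\dots,x_m)\in G^m$. We write $\sigma=x_1+\dots+x_m$, and $[x]$ for the corresponding basis vector. A \emph{path} $(h_0,\dots,h_m)\in G^{m+1}$ has the word $x_i=h_i-h_{i-1}$ and the weight
\[
\prod_{i=1}^m a_i(h_i-h_{i-1})\prod_{i=0}^m b_i(h_i).
\]
Here $a_i,b_i:G\to\C$ are parameters. The variety $X_{S_n}$ is parametrized by
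\begin{equation}\label{eq:sunlet}
q(x)=\text{total weight of the paths with word $x$ such that $h_0=0$ or $h_m=0$}.
\end{equation}
Indeed, $a_i$ belongs to the pendant edge at $v_i$ and, for $0<i<m$, $b_i$ belongs to the edge $v_iv_{i+1}$. For $\sigma\ne0$ there are two such paths, one for each displayed tree, and $b_0,b_m$ absorb the parameters of the edges at $v_0$. For $\sigma=0$ the two displayed trees give proportional terms, and there is one path.

\subsection{A criterion for lower bounds}

For a closed cone $X$, let $\delta(X)$ be the least $d$ such that $X$ is the zero set of polynomials of degree at most $d$. Every generating set of the ideal of $X$ contains an element of degree at least $\delta(X)$.

Let $S$ be a finite set and $\T\subset(\C^*)^S$ a subgroup. A \emph{relation} of $\T$ is a vector $\nu\in\Z^S$ such that $t^\nu=1$ for all $t\in\T$. Its \emph{degree} is the larger of the degrees of the numerator and the denominator of $t^\nu$.

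\begin{lem}\label{lem:criterion}
Let $p$ be an affine linear map on $\C^S$ with $p(\T)\subset X$, and let $u\in(\C^*)^S$. Suppose that $u^\nu=1$ for every relation $\nu$ of degree less than $d$. Then every invariant of $X$ of degree less than $d$ vanishes at $p(u)$. In particular, if $p(u)\notin X$, then $\delta(X)\ge d$.
\end{lem}

\begin{proof}
Let $f$ be such an invariant. Group the monomials of $f\circ p$ according to the character that they define on $\T$. Distinct characters are linearly independent, so the coefficients in each group add up to zero. By hypothesis, the monomials of one group take the same value at $u$.
\end{proof}

\section{Unbounded degree for group-based models}

Throughout this section $\g\ge4$, $X=X_{S_n}$ with $n\ge10$, and $\ell=m-2=n-3$. We fix an element $g\ne0$ of $G$. The idea is to degenerate the parameters so that a path can change between the values $0$ and $g$ only once, by a short excursion through other values. Each coordinate then sees the excursions in only a small part of the cycle, while the two displayed trees remain tied by a relation that involves all of it.

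\subsection{A family of boundary points}

An \emph{inner path} is a sequence $\gamma=(h_2,\dots,h_\ell)$. It has a word $w_\gamma\in G^{m-4}$ and a weight
\[
W(\gamma)=\prod_{i=3}^{\ell}a_i(h_i-h_{i-1})\prod_{i=2}^{\ell}b_i(h_i).
\]
The parameters occurring here are the \emph{inner parameters}. We call $\gamma$ an \emph{excursion of type $(i,j)$}, where $i<j$, if $h_k\notin\{0,g\}$ exactly for $i\le k<j$.

\begin{df}[Pattern]
A \emph{pattern} assigns an order in $\Z_{\ge0}\cup\{\infty\}$ to each inner parameter, and by additivity to each inner path, in such a way that:
\begin{enumerate}
\item all $a_i(0)$, $b_i(0)$ and $b_i(g)$ have order $0$;
\item all $a_i(\pm g)$ have order $\infty$, and so do $b_2(h)$ and $b_\ell(h)$ for $h\notin\{0,g\}$;
\item every excursion has order at least $2$.
\end{enumerate}
An excursion of order $2$ is \emph{rising} if $(h_2,h_\ell)=(0,g)$ and \emph{falling} if $(h_2,h_\ell)=(g,0)$.
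\end{df}

An inner path of finite order never steps directly between $0$ and $g$. Hence it is constant, or an excursion, or of order at least $4$.

Fix a pattern and let $S$ be the set of rising and falling excursions. For $t\in\C^S$ define
\begin{align*}
p(t)=\sum_{h,h'}[h,-h,0,\dots,0,h',-h']
&+\sum_{\gamma\text{ rising}}t_\gamma\sum_h[h,-h,w_\gamma,0,0]\\
&+\sum_{\gamma\text{ falling}}t_\gamma\sum_h[0,0,w_\gamma,h,-h],
\end{align*}
where $h$ and $h'$ run over $G\setminus\{g,-g\}$.

\begin{prop}\label{prop:boundary}
\begin{enumerate}
\item If $t_\gamma=W(\gamma)$ for some nonzero values of the inner parameters, then $p(t)\in X$. If the pattern and the values have the Kimura 2-parameter symmetry with respect to $\{0,g\}$, then $p(t)$ lies in the Kimura 2-parameter variety.
\item Let $\nu\in\Z^S$ have sum zero over the rising excursions and sum zero over the falling ones, and suppose that $\prod_\gamma W(\gamma)^{\nu_\gamma}=1$ identically. If $t\in(\C^*)^S$ and $p(t)\in X$, then $t^\nu=1$.
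\end{enumerate}
\end{prop}

\begin{proof}
(1) Multiply each inner parameter of order $k$ by $\eps^k$, where $\eps^\infty=0$. Multiply $b_2(g)$ and $b_\ell(g)$ by an extra factor $\eps^3$. Let $a_1,a_2,a_{m-1},a_m$ be the indicator function of $G\setminus\{\pm g\}$, and put
\[
b_0(h)=b_m(h)=\begin{cases}1&h=0,\\ \eps^3&h=g,\\0&\text{otherwise},\end{cases}
\qquad
b_1(h)=b_{m-1}(h)=\begin{cases}\eps^{-6}&h=g,\\1&\text{otherwise}.\end{cases}
\]
In a path of nonzero weight we have $h_0,h_2\in\{0,g\}$. Consider the contribution of its left end $(h_0,h_1,h_2)$, consisting of $b_0,a_1,b_1,a_2$ and the extra factor. If $h_1=g$, the end is $(g,g,g)$ and contributes $1$. The ends $(0,h,0)$ with $h\ne\pm g$ contribute $1$. Every other end contributes a multiple of $\eps^3$. The same holds at the right end.

It follows that a path with $\{h_0,h_m\}=\{0,g\}$ has weight divisible by $\eps^2$. Its order in $\eps$ is exactly $2$ if and only if both ends contribute $1$ and its inner part lies in $S$. A path with $h_0=h_m=0$ has order $0$ if and only if both ends contribute $1$ and its inner part is zero. Rescale at leaf $0$, by $\eps^{-2}$ for $\sigma\ne0$ and by $W(0,\dots,0)^{-1}$ for $\sigma=0$. The limit as $\eps\to0$ is $p(t)$. All these choices respect the Kimura 2-parameter symmetry.

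(2) We separate the two terms of \eqref{eq:sunlet} by quadrics. Choose $z\notin\{0,\pm g\}$. For $w\in G^{m-4}$ and $i,j\in\{0,1\}$ put $q_{ij}(w)=q(iz,-iz,w,jz,-jz)$. Let $w^+$ and $w^-$ be the inner paths with word $w$ that start at $0$ and end at $0$, respectively. If $w$ has sum $\sigma\ne0$, then on the image of the parametrization
\begin{align*}
q_{ij}(w)&=L_i(0)\,W(w^+)\,R_j(\sigma)+L_i(-\sigma)\,W(w^-)\,R_j(0),\\
q_{ij}(0)&=L_i(0)\,W(0,\dots,0)\,R_j(0),
\end{align*}
where $L_i$ and $R_j$ collect the factors at the two ends. Therefore
\begin{align*}
F^+(w)&:=q_{00}(w)q_{01}(0)-q_{01}(w)q_{00}(0)=K^+(\sigma)\,W(w^+),\\
F^-(w)&:=q_{00}(w)q_{10}(0)-q_{10}(w)q_{00}(0)=K^-(\sigma)\,W(w^-),
\end{align*}
where $K^\pm(\sigma)$ depends on $w$ only through $\sigma$. Put $F_\gamma=F^+(w_\gamma)$ for rising $\gamma$, and $F_\gamma=F^-(w_\gamma)$ for falling $\gamma$. By the hypotheses on $\nu$, the polynomial
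\[
\prod_{\nu_\gamma>0}F_\gamma^{\nu_\gamma}-\prod_{\nu_\gamma<0}F_\gamma^{-\nu_\gamma}
\]
vanishes on $X$. Extend $t$ by zero outside $S$. At $p(t)$ we have $q_{ij}(0)=1$ and
\[
q_{00}(w)=t_{w^+}+t_{w^-},\qquad q_{01}(w)=t_{w^-},\qquad q_{10}(w)=t_{w^+}.
\]
Hence $F_\gamma(p(t))=t_\gamma$, and the claim follows.
\end{proof}

To find vectors $\nu$ as in (2), put
\[
B_i=\prod_{k=2}^{i-1}\frac{b_k(0)}{b_k(g)},\qquad \Pi=B_{\ell+1},\qquad
\tau_i(y)=B_i\,\frac{a_i(y)}{a_i(y-g)}.
\]
If a rising excursion $\gamma$ and a falling excursion $\gamma'$ of type $(i,j)$ have the same values $h_i,\dots,h_{j-1}$, then cancelling their common factors gives
\begin{equation}\label{eq:ratio}
\frac{W(\gamma)}{W(\gamma')}=\frac{\tau_i(h_i)\,\tau_j(g-h_{j-1})}{\Pi}.
\end{equation}

\subsection{Groups of order at least four}

\begin{thm}\label{th:linear}
For every abelian group of order at least four, and for the Kimura 2-parameter model, the variety of $S_n$ satisfies $\delta\ge n-10$.
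\end{thm}

\begin{proof}
We may assume $n\ge11$, so that $\ell\ge8$. Choose $g\ne0$ and $z\notin\{-g,0,g,2g\}$. Any $g$ will do if $\g\ge5$, and for $\g=4$ we take $g$ of order two. The element $z'=g-z$ also lies outside $\{-g,0,g,2g\}$.

We give orders to the parameters left free by the definition of a pattern. For $x\notin\{0,\pm g\}$, let $a_i(x)$ have order $1$ if $i\in\{4,\ell-1\}$ and order $0$ otherwise. For $h\notin\{0,g\}$, let $b_i(h)$ have order $1$ if $i\in\{3,4,\ell-2,\ell-1\}$ and order $2$ if $5\le i\le\ell-3$. This is a pattern. The types of the excursions in $S$ are the edges of a graph $\Gamma$ formed by the triangles $\{3,4,5\}$ and $\{\ell-2,\ell-1,\ell\}$ and the path $5,6,\dots,\ell-2$. For each edge $i<j$ of $\Gamma$ and each $y\in\{z,z'\}$, the set $S$ contains a rising and a falling excursion of type $(i,j)$ with $h_i=\dots=h_{j-1}=y$.

Let $u_\gamma=2$ for the rising excursions of type $(5,6)$, and $u_\gamma=1$ otherwise.

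\smallskip\noindent\textsc{1st step: $p(u)\notin X$.}
Walk in $\Gamma$ from $5$ to $\ell-2$, around the right triangle, back to $5$, and around the left triangle. This closed walk has even length, so we can mark its successive vertices alternately with $z$ and $z'$. If a step has endpoints $i<j$, marked $y$ and $g-y$, then $\tau_i(y)\tau_j(g-y)/\Pi$ is one of the ratios \eqref{eq:ratio}. The alternating product of these ratios along the walk equals $1$. This gives a vector $\nu$ as in Proposition \ref{prop:boundary}(2). The edge $\{5,6\}$ is used at steps $1$ and $2(\ell-7)+3$, which are both odd. Thus $u^\nu=4$, and $p(u)\notin X$. In particular, $p(u)$ is not in the Kimura 2-parameter variety.

\smallskip\noindent\textsc{2nd step: invariants of low degree vanish at $p(u)$.}
Take $a_i=1$, $b_i(g)=1$, $b_i(0)=c_i'$ and $b_i(h)=c_i$ for $h\notin\{0,g\}$, with $c_i,c_i'\in\C^*$. The resulting vectors $(W(\gamma))_{\gamma\in S}$ form a group $\T$. By Proposition \ref{prop:boundary}(1), $p(\T)$ lies in the variety of the model under consideration.

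Let $\mu$ be a relation of $\T$. For $5\le i\le\ell-3$, let $r_i$ and $f_i$ be the sums of $\mu$ over the rising and over the falling excursions of type $(i,i+1)$. The exponent of $c_i$ in $t^\mu$ gives $r_i+f_i=0$. For $5\le i<\ell-3$, the difference of the exponents of $c_i'$ and $c_{i+1}'$ gives $r_{i+1}-f_i=0$. Hence $r_{i+1}=-r_i$.

If $u^\mu\ne1$, then $r_5\ne0$. In that case one of $r_i,f_i$ is positive for each of the $n-10$ values of $i$, so $\mu$ has degree at least $n-10$. Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\subsection{Exponential growth}

With more states, an exponent can be doubled at every second leaf.

\begin{thm}\label{th:exp}
If $G$ contains $\Z_2^4$ and $n\ge10$, then $\delta(X_{S_n})\ge2^{\lfloor n/2\rfloor-4}$.
\end{thm}

\begin{proof}
Let $g,x,y,z$ be a basis of $\Z_2^4$. Put $k=\lfloor n/2\rfloor-3\ge2$, so that $2k+3\le\ell$. Besides $a_i(0)$, $b_i(0)$ and $b_i(g)$, the parameters of finite order are the following:
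\begin{itemize}
\item for odd $i$, the values of $a_i$ at $x,x+g,y,y+g,z,z+g$, with order $0$;
\item for even $i$, the values of $a_i$ at $y+z+g$, $x+z$, $x+z+g$, with order $0$;
\item for $1\le j\le k$, the values of $b_{2j+1}$ at $y,z$ and of $b_{2j+2}$ at $y,z+g,x,x+g$, with order $1$;
\item $b_4(z)$ and $b_{2k+2}(z)$, with order $1$.
\end{itemize}
An excursion of finite order has type $(i,i')$ with $i$ and $i'$ odd, so this is a pattern. The set $S$ consists of one rising and one falling excursion of type $(2j+1,2j+3)$ for each $1\le j\le k$ and each pair
\[
(h_{2j+1},h_{2j+2})\in\{(y,y),\,(y,z+g),\,(z,x),\,(z,x+g)\},
\]
together with the pair $(z,z)$ when $j\in\{1,k\}$.

Abbreviate $\hat\tau_j=\tau_{2j+1}$ and $\hat B_j=B_{2j+1}$, and put $\eta_j=\hat\tau_j(y)/\hat\tau_j(z)$. The ratio \eqref{eq:ratio} for the pair $(h,h')$ is $\rho_j(h,h')=\hat\tau_j(h)\hat\tau_{j+1}(h'+g)/\Pi$. Since $\hat\tau_j(h)\hat\tau_j(h+g)=\hat B_j^2$, we obtain
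\[
P_j:=\frac{\rho_j(y,y)\,\rho_j(y,z+g)}{\rho_j(z,x)\,\rho_j(z,x+g)}=\frac{\eta_j^2}{\eta_{j+1}},
\qquad
Q_j:=\frac{\rho_j(z,z)\,\rho_j(y,z+g)}{\rho_j(z,x)\,\rho_j(z,x+g)}=\eta_j.
\]
Therefore $Q_1^{2^{k-1}}=Q_k\prod_{j=1}^{k-1}P_j^{2^{k-1-j}}$. Let $u(s)\in\C^S$ be equal to $s$ on the rising excursion with $j=1$ and pair $(z,z)$, and equal to $1$ elsewhere. By Proposition \ref{prop:boundary}(2), $p(u(2))\notin X$.

Now suppose that $s^{2^{k-1}}=1$. The quantities $\Pi$, $\hat B_j$, $\hat\tau_j(x)$, $\hat\tau_j(y)$ and $\hat\tau_j(z)$, for $1\le j\le k+1$, can be prescribed independently. Take $\Pi=1$, $\hat\tau_1(y)=s$, $\hat\tau_1(z)=1$, and recursively
\[
\hat B_{j+1}=\hat\tau_{j+1}(x)=\hat\tau_j(z)^{-1},\qquad
\hat\tau_{j+1}(z)=\hat\tau_j(y)^{-1},\qquad
\hat\tau_{j+1}(y)=\hat\tau_j(y)\hat B_{j+1}^2.
\]
Then $\rho_j=1$ on the first four pairs. Hence $\rho_j(z,z)=\eta_j=s^{2^{j-1}}$, which is $s$ for $j=1$ and $1$ for $j=k$. A pair is determined by its second entry, so we can choose the values of $b_{2j+2}$ outside $\{0,g\}$ to make every falling weight equal to $1$, without changing the ratios. By Proposition \ref{prop:boundary}(1), $p(u(s))\in X$.

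Thus the line $s\mapsto p(u(s))$ meets $X$ in at least $2^{k-1}$ points and is not contained in $X$. Every invariant of degree less than $2^{k-1}$ vanishes on the whole line.
\end{proof}

\section{Unbounded degree for the general Markov model}

Let $X^{\mathrm{GM}}$ be the closed cone over the distributions of the general Markov model with $\kappa$ states on $S_n$. We regard a tensor as a function of the states $s_1,\dots,s_m$ of the leaves $1,\dots,m$, with values in the space $\C^\kappa$ of leaf $0$. The states of $v_1,\dots,v_m$ form a Markov chain, and leaf $0$ inherits from $v_1$ or from $v_m$. So every distribution of the model has the form
\begin{equation}\label{eq:GM}
P(s_1,\dots,s_m)=\sum_{k_1,\dots,k_m}\ \prod_{i=2}^mM_i(k_{i-1},k_i)\prod_{i=1}^mE_i(k_i,s_i)\,\bigl(\alpha(k_1)+\beta(k_m)\bigr),
\end{equation}
with $\kappa\times\kappa$ matrices $M_i,E_i$ and vectors $\alpha(k),\beta(k)\in\C^\kappa$. The complex tensors of this form are a constructible set, so every point of $X^{\mathrm{GM}}$ is the limit of a sequence of them.

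Conversely, for generic $M_i$ the product $\prod M_i(k_{i-1},k_i)$ can be normalized to a scalar multiple of a complex Markov chain. Hence \eqref{eq:GM} lies in $X^{\mathrm{GM}}$ for arbitrary $M_i$, provided that each $E_i$ is the identity and all $\alpha(k)$ and $\beta(k)$ have coordinate sum $1/2$.

\begin{thm}\label{th:GM}
If $\kappa\ge4$, then $\delta(X^{\mathrm{GM}})\ge n/6-5$.
\end{thm}

\begin{proof}
We may assume $n\ge31$. Put $L=2\lfloor(n-3)/6\rfloor\ge8$. It is enough to prove that $\delta\ge L/2-3$. Divide the leaves $1,\dots,m$ into consecutive \emph{layers} $0,1,\dots,L+1$. The first and last layers have one leaf each, and the others have at least three. A sequence $h=(h_0,\dots,h_{L+1})$ denotes the assignment of the state $h_i$ to all leaves of layer $i$.

Distinguish two states $A$ and $B$, and call the others \emph{transient}. Fix two transient states $x$ and $y$, and write $x_i,y_i$ for their copies in layer $i$. Draw the arrows
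\[
x_{2j}\to x_{2j+1}\leftarrow y_{2j}\to y_{2j+1}\to x_{2j+2}
\]
whenever the indices lie between $0$ and $L+1$. They form a single zigzag. A sequence is \emph{allowed} if it has no step between $A$ and $B$ and every step between transient states is an arrow. A \emph{run} is a maximal interval of transient states. In an allowed sequence, a run occupies at most four layers.

Let $\xi_A,\xi_B\in\C^\kappa$ be linearly independent vectors with coordinate sum zero, and let $\xi_k=0$ for transient $k$. Let $e\in\C^\kappa$ have coordinate sum $1$. Define a tensor $p$ by $p(h)=\xi_{h_0}-\xi_{h_{L+1}}$ on allowed sequences with exactly one run, $p(h)=e$ on the constant sequences $A$ and $B$, and zero on all other assignments. Let $S$ be its support. For $t\in\C^S$, let $p_t$ be the tensor with entries $t_hp(h)$. Finally, let $u$ be equal to $2$ on $(A,\dots,A,y_4,x_5,B,\dots,B)$ and equal to $1$ elsewhere.

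\smallskip\noindent\textsc{1st step: invariants of degree less than $L/2-3$ vanish at $p_u$.}
In \eqref{eq:GM}, take identity matrices for the $E_i$ and for the transitions inside a layer. Between layers, give weight $1$ to $A\to A$, $B\to B$ and the arrows, weight $\eps$ to the steps between $\{A,B\}$ and transient states, and weight $0$ to the other steps. Give an extra factor $\eps$ to transient states in layers $0$ and $L+1$. An allowed sequence with $r$ runs then has weight $\eps^{2r}$. With $\alpha(k)=e/2+\eps^{-2}\xi_k$ and $\beta(k)=e/2-\eps^{-2}\xi_k$, the limit as $\eps\to0$ is $p$. We may also multiply the weight of each step by a nonzero constant. Thus $p_t\in X^{\mathrm{GM}}$ for all $t$ in the group $\T$ of vectors of the form $t_h=\prod_ic_i(h_{i-1},h_i)$.

Let $\nu$ be a relation of $\T$. The sum of $\nu$ over the sequences that use any given step is zero. Let $\phi$ be the function on steps obtained by summing only over the sequences that start with $A$ and end with $B$. Consider a transient state in one of the layers $4,\dots,L-3$. Every sequence of $S$ that enters it from $A$, or leaves it to $B$, starts with $A$ and ends with $B$. So $\phi$ vanishes on these two steps, and conservation of $\phi$ at this state involves only arrows. Following the zigzag, we see that $\phi(y_{2j}\to x_{2j+1})$ is the same for all $2\le j\le L/2-2$.

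A run that contains the arrow $y_{2j}\to x_{2j+1}$ consists of this arrow alone. Hence $\nu$ takes the same value on the $L/2-3$ sequences $(A,\dots,A,y_{2j},x_{2j+1},B,\dots,B)$. If $u^\nu\ne1$, this value is nonzero, and $\nu$ has degree at least $L/2-3$. Now apply Lemma \ref{lem:criterion}.

\smallskip
It remains to show that $p_u\notin X^{\mathrm{GM}}$. Suppose that a sequence of tensors \eqref{eq:GM} converges to $p_u$. Project $\C^\kappa$ along $e$ onto the vectors with sum zero. This preserves the form \eqref{eq:GM} and removes the two constant sequences from $p_u$.

\smallskip\noindent\textsc{2nd step: the hidden states can be made observed.}
Choose a linear form $\omega$ such that $\omega(\xi_A)$, $\omega(\xi_B)$ and $0$ are distinct. In each of the layers $1,\dots,L$, choose a leaf $i$ whose two neighbours lie in the same layer. Apply $\omega$ at leaf $0$ and contract leaf $i$ with a vector of indeterminates $(Y_k)$. The result is a matrix of linear forms, with rows indexed by $(s_1,\dots,s_{i-1})$ and columns indexed by $(s_{i+1},\dots,s_m)$.

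For $p_u$, the coefficient matrices of different $Y_k$ occupy disjoint rows and disjoint columns. Each of them contains an invertible antidiagonal $2\times2$ submatrix. For transient $k$, let the earlier layers be constantly $A$ or constantly $B$, and do the same with the later layers. For $k\in\{A,B\}$, take $h_1=\dots=h_L=k$ and $h_0,h_{L+1}\in\{k,x\}$. We obtain a minor of size $2\kappa$ that is a nonzero multiple of $\prod_kY_k^2$.

For a tensor \eqref{eq:GM}, the matrix is $\sum_k\lambda_kC_k$, where $\lambda_k=\sum_sE_i(k,s)Y_s$ and each $C_k$ has rank at most two. Factoring each $C_k$ through $\C^2$ shows that the same minor is a constant multiple of $\prod_k\lambda_k^2$. Normalize the forms $\lambda_k$ and pass to a convergent subsequence. By unique factorization, after permuting and scaling the hidden states, $E_i$ tends to the identity.

Apply $E_i^{-1}$ at each chosen leaf, which does not change the limit, and call the states of these leaves $h_1,\dots,h_L$. Set $s_1=h_1$ and $s_m=h_L$, and sum over the states of the remaining leaves among $1,\dots,m$. The result has the form
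\[
\prod_{j=2}^LM'_j(h_{j-1},h_j)\,\bigl(\tilde\alpha(h_1)c'(h_L)+c(h_1)\tilde\beta(h_L)\bigr)
\]
with scalar functions $c$ and $c'$. After a small perturbation all these scalars are nonzero, and we can absorb $c$ and $c'$ into the matrices. Thus there are tensors
\[
Q(h_1,\dots,h_L)=\prod_{j=2}^LM'_j(h_{j-1},h_j)\,(\alpha_{h_1}+\beta_{h_L})\ \longrightarrow\ p_u(h_1,h_1,h_2,\dots,h_L,h_L)
\]
in which no entry of any $M'_j$ is zero.

\smallskip\noindent\textsc{3rd step: a contradiction.}
Let $v$ be a transient state in one of the layers $2,\dots,L-1$. Let $I_s(v)$ be the product of the entries of the $M'_j$ along the initial segment $(s,\dots,s,v)$, and let $O_t(v)$ be the product along the final segment $(v,t,\dots,t)$. Put $\rho(v)=I_A(v)/I_B(v)$ and
\[
Q_{st}(v)=Q(s,\dots,s,v,t,\dots,t)=I_s(v)O_t(v)(\alpha_s+\beta_t).
\]
For an arrow $v\to v'$ between two such states we have
\[
\frac{\rho(v)}{\rho(v')}=
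\frac{\omega Q(A,\dots,A,v,v',B,\dots,B)}{\omega Q(B,\dots,B,v,v',A,\dots,A)}\cdot
\frac{\omega Q_{BA}(v')}{\omega Q_{AB}(v')}.
\]
This tends to $2$ for the arrow $y_4\to x_5$ and to $1$ for all others. Following the zigzag, we conclude that $\rho(y_{L-1})/\rho(x_2)\to2$. We now show that both $\rho(y_{L-1})$ and $\rho(x_2)$ tend to $1$.

At $v=y_{L-1}$ we have $Q_{st}\to\xi_s-\xi_t$ for $s\in\{A,B\}$ and $t\in\{A,B,x\}$. The three vectors $I_BQ_{At}-I_AQ_{Bt}$ are multiples of $\alpha_A-\alpha_B$. So if $(\lambda:\mu)$ is a limit point of $(I_B:I_A)$ in $\mathbb P^1$, then the vectors
\[
\mu(\xi_A-\xi_B),\qquad\lambda(\xi_A-\xi_B),\qquad\lambda\xi_A-\mu\xi_B
\]
span at most a line. This forces $\lambda=\mu$. Hence $\rho(y_{L-1})\to1$.

At $v=x_2$ we have $Q_{st}\to\xi_s-\xi_t$ for $s\in\{A,B,y\}$ and $t\in\{A,B\}$. The same argument, with $s$ and $t$ exchanged, gives $O_A/O_B\to1$. Consequently
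\[
I_sO_A(\beta_A-\beta_B)=Q_{sA}-\frac{O_A}{O_B}Q_{sB}\ \longrightarrow\ \xi_B-\xi_A\ne0
\]
both for $s=A$ and for $s=B$. Hence $\rho(x_2)\to1$, which is the desired contradiction.
\end{proof}

\begin{rem}\label{rem:simplex}
For the Kimura models and the general Markov model, the false solutions above can be taken real, and their probability coordinates have nonzero sum. Normalize this sum to $1$. Then apply at every leaf an invertible transition matrix of the model that is close to the uniform matrix. This linear automorphism preserves the variety. We obtain strictly positive probability distributions that lie outside the variety and satisfy all invariants of degree less than the bounds of Theorems \ref{th:linear} and \ref{th:GM}.
\end{rem}

\section{Complete intersection for sunlets}\label{sec:CI}

We return to group-based models, now for an arbitrary finite abelian group $G$.

\begin{df}[Local description]
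A \emph{local description} of $X_N$ consists of a Zariski open subset $U$ of the ambient space and a set $\F$ of invariants such that:
\begin{enumerate}
\item no coordinate vanishes on $U$, and $U$ is stable under rescalings;
\item $U$ contains all meaningful points;
\item $\F$ generates the ideal of $X_N$ on $U$.
\end{enumerate}
It is a \emph{complete intersection} if $|\F|=\operatorname{codim}X_N$, and it is \emph{smooth} if $X_N\cap U$ is smooth. Its \emph{degree} is the largest degree in $\F$.
\end{df}

Consider $S_n$ with $n=m+1\ge5$. Index a coordinate by the partial sums $h=(h_1,\dots,h_{m-1})$ and the total sum $\sigma$ of its word, and denote it by $q_\sigma(h)$. Write $h=(k,\mu,l)$ with $k,l\in G$ and $\mu\in G^{m-3}$. Let $h-\sigma$ be obtained by subtracting $\sigma$ from every entry of $h$.

The coordinates $q_0(h)$ are those of the caterpillar tree with leaves $1,\dots,m$, whose torus we denote by $T_m$. For nonzero parameters and $\sigma\ne0$, formula \eqref{eq:sunlet} reads
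\begin{equation}\label{eq:two}
q_\sigma(h)=A_\sigma(l)\,q_0(h)+A'_\sigma(k)\,q_0(h-\sigma),
\end{equation}
where
\begin{equation}\label{eq:AA}
A_\sigma(l)=\frac{a_m(\sigma-l)\,b_m(\sigma)}{a_m(-l)\,b_m(0)},\qquad
A'_\sigma(k)=\frac{a_1(k)\,b_0(-\sigma)}{a_1(k-\sigma)\,b_0(0)}.
\end{equation}
We identify the torus $T_3$ of the tripod with the group of functions $(\sigma,l)\mapsto f_1(\sigma)f_2(l)f_3(l-\sigma)$, where $f_i:G\to\C^*$. Let $T_3^1$ be the subgroup of functions that equal $1$ for $\sigma=0$. It is a torus, because $T_3\simeq T_3^1\times(\C^*)^G$. Each of the two formulas \eqref{eq:AA} parametrizes all of $T_3^1$.

Given $\sigma,k,l$, put $h^0=(k,0,\dots,0,l)$, and let $h^1$ be obtained from $h^0$ by changing its second entry to $\sigma$. For $\sigma\ne0$ define the quadrics
\begin{align*}
\Delta_\sigma(k,l)&=q_0(h^0)\,q_0(h^1-\sigma)-q_0(h^1)\,q_0(h^0-\sigma),\\
R_\sigma(k,l)&=q_\sigma(h^0)\,q_0(h^1-\sigma)-q_\sigma(h^1)\,q_0(h^0-\sigma),\\
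R'_\sigma(k,l)&=q_0(h^0)\,q_\sigma(h^1)-q_0(h^1)\,q_\sigma(h^0).
\end{align*}
For $\sigma=0$, let all three be equal to $q_0(h^0)^2$. Let $U$ be the open set on which the coordinates and all these quadrics are nonzero. Let $\F$ consist of the following equations:
\begin{enumerate}
\item[(E1)] the binomials of Theorem \ref{th:CFM} for the caterpillar, in the coordinates $q_0(h)$;
\item[(E2)] for $\sigma\ne0$ and $h=(k,\mu,l)\notin\{h^0,h^1\}$, the cubics
\[
\Delta_\sigma(k,l)\,q_\sigma(h)=R_\sigma(k,l)\,q_0(h)+R'_\sigma(k,l)\,q_0(h-\sigma);
\]
\item[(E3)] for $\sigma\ne0$, the quartics
\begin{align*}
R_\sigma(k,l)\,\Delta_\sigma(0,l)&=R_\sigma(0,l)\,\Delta_\sigma(k,l)&&(k\ne0),\\
R'_\sigma(k,l)\,\Delta_\sigma(k,0)&=R'_\sigma(k,0)\,\Delta_\sigma(k,l)&&(l\ne0);
\end{align*}
\item[(E4)] the binomials of Theorem \ref{th:CFM} for the tripod, evaluated at the two arrays of quadrics $(R_\sigma(0,l))_{\sigma,l}$ and $(R'_\sigma(k,0))_{\sigma,k}$.
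\end{enumerate}

\begin{thm}\label{th:sunletCI}
For $n\ge5$, the pair $(U,\F)$ is a local description of $X_{S_n}$. It is a smooth complete intersection of degree at most $2D$.
\end{thm}

\begin{proof}
The two monomials of each quadric carry the same labels at every leaf, so $U$ is stable under rescalings. For $q_0\in T_m$ and $\sigma\ne0$, substituting the parameters gives
\begin{equation}\label{eq:Delta}
\Delta_\sigma(k,l)=q_0(h^0)\,q_0(h^1-\sigma)\left(1-\frac{b_2(\sigma)b_2(-\sigma)}{b_2(0)^2}\right).
\end{equation}
This is nonzero at meaningful points. By \eqref{eq:two} we have $R_\sigma=A_\sigma\Delta_\sigma$ and $R'_\sigma=A'_\sigma\Delta_\sigma$, so all meaningful points lie in $U$.

For $k=0$, the argument of each parameter in $q_0(h^0)q_0(h^1-\sigma)$ is, up to sign, one of $0$, $\sigma$, $l$ and $l-\sigma$. Hence the array $(\Delta_\sigma(0,l))$ lies in $T_3$ whenever $q_0\in T_m$ and its entries are nonzero. The same holds for $(\Delta_\sigma(k,0))$.

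Let $Z\subset U$ be the scheme defined by $\F$. The equations (E1) say that $q_0\in T_m$. Since $\Delta_\sigma(k,l)$ is invertible, we may replace the coordinates $q_\sigma(h^0)$ and $q_\sigma(h^1)$ by $R_\sigma/\Delta_\sigma$ and $R'_\sigma/\Delta_\sigma$. The equations (E2) eliminate the other coordinates with $\sigma\ne0$. The equations (E3) say that $R_\sigma/\Delta_\sigma$ is a function $A_\sigma(l)$ of $l$ alone, and that $R'_\sigma/\Delta_\sigma$ is a function $A'_\sigma(k)$ of $k$ alone. By the previous paragraph, the equations (E4) say that $A,A'\in T_3^1$. Thus \eqref{eq:two} identifies $Z$ with an open subscheme of $T_m\times T_3^1\times T_3^1$. In particular, $Z$ is smooth and irreducible.

Every triple $(q_0,A,A')$ in this product comes from parameters. Indeed, up to a scalar, $q_0$ involves $a_1$ and $a_m$ only through the products $a_1(k)b_1(k)$ and $a_m(-l)b_{m-1}(l)$. We may therefore first choose $a_1,b_0,a_m,b_m$ to obtain $A$ and $A'$, and then choose the other parameters to obtain $q_0$. So $Z\subset X_{S_n}$. Conversely, generic parameters give points of $Z$. Hence $\F$ consists of invariants and $Z=X_{S_n}\cap U$.

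Finally, $\dim Z=(\g-1)(2m-3)+1+4(\g-1)=(\g-1)(2m+1)+1$, in agreement with \cite{GKM}. The four families have
\[
\g^{m-1}-1-(\g-1)(2m-3),\quad(\g-1)(\g^{m-1}-2\g^2),\quad2\g(\g-1)^2,\quad2(\g-1)(\g-2)
\]
elements, and these numbers add up to $\g^m-\dim Z$.
\end{proof}

\section{Joins and networks of higher level}\label{sec:joins}

Call a cut edge of $N$ \emph{trivial} if one of its sides consists only of a leaf, or only of the root and a leaf. A nontrivial cut edge divides $N$ into two networks. In the upper network $N_1$ it becomes the pendant edge of a new leaf. The lower network $N_2$ receives a new root with a new leaf attached. If the new leaf is the only leaf of $N_1$, then the upper part only contributes a scalar to the parametrization, and we discard it. Otherwise we call $N$ the \emph{join} of $N_1$ and $N_2$.

The next lemma is a local form of the toric fiber product \cite{Sul}. It adapts \cite[Section 4]{CFM} to factors that are not toric.

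\begin{lem}\label{lem:join}
Local descriptions of $X_{N_1}$ and $X_{N_2}$ of degree at most $d$, where $d\ge2$, give a local description of $X_N$ of degree at most $d$. If both are smooth complete intersections, so is the result.
\end{lem}

\begin{proof}
A labelling of $N$ is a pair $(x,y)$ of labellings of $N_1$ and $N_2$ that induce the same label $\sigma$ on the cut edge. The variety $X_N$ is the closure of the set of points $q(x,y)=q_1(x)q_2(y)$ with $q_i\in X_{N_i}$. Fix one pair $(x_\sigma,y_\sigma)$ for each $\sigma$, and put $(\pi_1q)(x)=q(x,y_\sigma)$ and $(\pi_2q)(y)=q(x_\sigma,y)$.

Let $(U_i,\F_i)$ be the given descriptions. Let $U$ consist of the points with nonzero coordinates such that $\pi_iq\in U_i$ for $i=1,2$. Let $\F$ consist of the pull-backs of $\F_1$ and $\F_2$, together with the quadrics
\[
q(x,y)\,q(x_\sigma,y_\sigma)=q(x,y_\sigma)\,q(x_\sigma,y)\qquad(x\ne x_\sigma,\ y\ne y_\sigma).
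\]
If $q=q_1q_2$ has nonzero coordinates, then $\pi_iq$ is a rescaling of $q_i$. Hence $\F$ consists of invariants and $U$ contains the meaningful points. A rescaling of $q$ induces rescalings of $\pi_1q$ and $\pi_2q$, so $U$ is stable.

Rescaling at the new leaf gives $X_{N_2}\cap U_2\simeq(\C^*)^G\times Y$, where $Y$ is defined by $q_2(y_\sigma)=1$ for all $\sigma$. Each quadric eliminates one coordinate. Therefore $(q_1,q_2)\mapsto q_1q_2$ is an isomorphism from $(X_{N_1}\cap U_1)\times Y$ onto the scheme defined by $\F$ in $U$. This scheme is reduced and contained in $X_N$, so it equals $X_N\cap U$. It is smooth if both descriptions are smooth.

Its dimension is $\dim X_{N_1}+\dim X_{N_2}-\g$. The number of coordinates for $N$ is the sum of those for $N_1$ and $N_2$, minus $\g$, plus the number of quadrics. This proves the claim about complete intersections.
\end{proof}

Long chains of leaves inside a biconnected component can be shortened one leaf at a time.

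\begin{prop}\label{prop:insert}
Suppose that $N$ contains a directed path $v_1\to\dots\to v_5$ of tree vertices such that leaf $i$ is a child of $v_i$ for each $i$. Let $N'$ be obtained by deleting leaf $3$ and suppressing $v_3$. If $X_{N'}$ has a local description of degree at most $d$, then $X_N$ has one of degree at most $\max(d,D,\g+1)$.
\end{prop}

The proof is given in the Appendix.

\begin{thm}\label{th:level}
For every $G$ and $k\ge1$ there is a number $d(G,k)$ such that the variety of every level-$k$ network has a local description of degree at most $d(G,k)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:join} and Proposition \ref{prop:insert}, it suffices to treat networks that have no nontrivial cut edge and no path as in the proposition. Such a network is a tree with at most three leaves, or it has exactly one biconnected component that is not an edge.

In the second case, call a tree vertex of this component \emph{ordinary} if one of its children is a leaf. The other vertices of the component are its top vertex, at most $k$ reticulations, and further tree vertices with both children in the component. Comparing in-degrees and out-degrees shows that there are at most $2k-2$ vertices of the last kind. So the ordinary vertices form at most $4k$ directed paths, each with at most four vertices, and the component has at most $19k$ vertices.

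Hence only finitely many networks remain. For each of them, let $U$ be the set of points with nonzero coordinates, and let $\F$ be a finite generating set of its ideal.
\end{proof}

\section{Conclusion}

The results of the paper can be stated together as follows.

\begin{thm}\label{th:main}
Let $G=\Z_{n_1}\times\dots\times\Z_{n_r}$.
\begin{enumerate}
\item If $|G|\ge4$, every system of equations whose zero set is the variety of $S_n$ contains an equation of degree at least $n-10$. The same holds for the Kimura 2-parameter model. If $G$ contains $\Z_2^4$ and $n\ge10$, degree at least $2^{\lfloor n/2\rfloor-4}$ is needed.
\item For the general Markov model on $S_n$ with at least four states, degree at least $n/6-5$ is needed.
\item For every $G$ and every level-$k$ network $N$, the ideal of $X_N$ is generated in degree at most $d(G,k)$ on a Zariski open set containing all biologically meaningful points.
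\item If $N$ has level $1$ and each of its cycles gives a sunlet with at least five leaves, then on such an open set $X_N$ is a smooth complete intersection of explicit invariants of degree at most $2\max(3,n_1,\dots,n_r)$.
\end{enumerate}
\end{thm}

Parts (1)--(3) are Theorems \ref{th:linear}, \ref{th:exp}, \ref{th:GM} and \ref{th:level}. The invariants of part (4) are obtained by the following procedure:
\begin{enumerate}
\item[(a)] cut $N$ along its nontrivial cut edges into tripods and sunlets;
\item[(b)] for each tripod, take the binomials of Theorem \ref{th:CFM};
\item[(c)] for each sunlet, take the equations (E1)--(E4) of Section \ref{sec:CI};
\item[(d)] join the pieces again, adding the quadrics of Lemma \ref{lem:join}.
\end{enumerate}
For the Kimura 3-parameter model, these equations have degree at most six, although no fixed degree suffices globally.

Our methods do not decide Question \ref{que} for the Jukes--Cantor and strand symmetric models, nor for models with two or three states. We also do not know whether the linear lower bounds for four states give the true order of growth.

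\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:insert}]
Let $a_i$ be the parameter of the pendant edge of leaf $i$, let $b_i$ be that of $v_i\to v_{i+1}$, and put $b=b_2b_3$. The coordinates with $x_3=0$ define a projection $\pi$ from $X_N$ to $X_{N'}$, under which the new edge has parameter $a_3(0)b$. It sends meaningful points to meaningful points. The labellings that vanish outside the leaves $1,\dots,5$ define a projection $\varpi$ to the variety of the caterpillar with five leaves. Restriction to $x_3=0$ is a surjective homomorphism $T_5\to T_4$ of caterpillar tori. Let $K$ be its kernel.

\smallskip\noindent\textsc{1st step: the kernel.}
We claim that $K$ consists of the functions
\begin{equation}\label{eq:kernel}
x\longmapsto c(x_3)\,\frac{c'(x_4+x_5)}{c'(x_3+x_4+x_5)},\qquad c,c':G\to\C^*,\quad c(0)=1.
\end{equation}
These clearly lie in $K$. For the converse, recall that if a product $f_1(x)f_2(y)f_3(x+y)$ is a nonzero constant, then each $f_i$ is a multiple of a character. Apply this at the two interior vertices of the caterpillar with four leaves. For parameters that give an element of $K$, it shows that $a_1(-h)b_1(h)$, $a_2$, $b$, $a_4$ and $b_4a_5$ are multiples of characters. Their combined contribution is therefore a multiple of a character of the group of labellings. It is constant on the subgroup $x_3=0$, so it depends only on $x_3$. The remaining factor is $a_3(x_3)b_3(x_4+x_5)/b_3(x_3+x_4+x_5)$, which proves the claim. In particular, $K$ is a torus and $T_5\simeq T_4\times K$.

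\smallskip\noindent\textsc{2nd step: the equations.}
Fix $s\in G$, and arrange the coordinates with $x_2+x_3+x_4=s$ in a matrix $M_s$. Its columns are indexed by $(x_2,x_3,x_4)$, and its rows by the labels of all other leaves. Group the displayed trees according to the label $h$ of the edge $v_4\to v_5$. On the image of the parametrization, this shows that every row of $M_s$ is a linear combination of the $\g$ vectors
\[
\bigl(a_2(x_2)\,b_2(h+x_3+x_4)\,a_3(x_3)\,b_3(h+x_4)\,a_4(x_4)\bigr)_{x_2,x_3,x_4},\qquad h\in G.
\]
So the minors of $M_s$ of size $\g+1$ are invariants.

Let $H_s$ be the $\g\times\g$ submatrix formed by the columns with $x_3=0$ and the rows whose labels vanish outside the leaves $1$ and $5$. For nonzero parameters and nonzero coordinates, it equals $(b(x_5+x_4))_{x_5,x_4}$ up to scaling its rows and columns. Up to a nonzero constant, the determinant of the latter matrix is the product of the entries of one row of the transition matrix from $v_2$ to $v_4$. Hence $\det H_s\ne0$ at meaningful points.

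Let $(U',\F')$ be the given description of $X_{N'}$. Let $U$ consist of the points with nonzero coordinates such that $\pi q\in U'$ and $\det H_s\ne0$ for all $s$. It is stable under rescalings and contains the meaningful points. Let $\F$ consist of the pull-back of $\F'$ by $\pi$, the pull-back by $\varpi$ of the binomials defining $T_5$, and the minors of size $\g+1$ of each $M_s$ that contain $H_s$.

\smallskip\noindent\textsc{3rd step: the scheme that they define.}
Let $Z\subset U$ be defined by $\F$. The minors express each remaining coordinate as a regular function of $\pi q$ and $\varpi q$. Thus $Z$ is an open subscheme of
\[
(X_{N'}\cap U')\times_{T_4}T_5\simeq(X_{N'}\cap U')\times K,
\]
so it is reduced and irreducible. It contains $X_N\cap U$.

For a general point $q\in Z$, the point $\pi q$ comes from nonzero parameters on $N'$. Lift them to $N$ with $a_3=b_3=1$. The resulting point of $T_5$ differs from $\varpi q$ by an element \eqref{eq:kernel} of $K$. Now take $a_3=c$ and $b_3=c'$, and divide $b_2$ by $c'$. We obtain a point of $X_N$ with the same projections $\pi$ and $\varpi$ as $q$. It satisfies the minors, so it equals $q$. Hence $Z=X_N\cap U$.
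\end{proof}

\end{document}
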